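# The Bleiler–Litherland conjecture via the universal cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, and independently Schmalian and Sivek, proved that a lens space obtained by surgery on a hyperbolic knot in $S^3$ has order at least 18. We give a simpler proof by lifting the surgery dual knot to the universal cover of the lens space. In the critical case, the mirror of the lift supports the tight contact structure. This forces the fractional Dehn twist coefficient of the original knot to be less than $1/14$, while an Euler characteristic count makes it at least $1/14$. The same lift shortens the proof of Guo's spectral obstruction.

## 1. Introduction

We prove the two main statements of [Gu]. The first is the conjecture of Bleiler and Litherland [BL].

**Theorem A.** *Every lens space obtained by a nontrivial surgery on a hyperbolic knot in $S^3$ has order at least $18$.*

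**Theorem B.** *If a hyperbolic knot $K\subset S^3$ of genus $g$ has a lens space surgery of slope $\pm(4g-2)$, then $\Delta_K(t)$ has a real root $\rho$ with $|\rho|>1$.*

### Previous work

In 2006 Baker [Ba] reduced Theorem A to the case of order 14 and genus 4. That case was settled in 2026 by Guo [Gu] and by Schmalian and Sivek [SS], with essentially the same argument. The version in [SS] is the more streamlined. That paper also treats elliptic surgeries and proves the Berge conjecture in genus at most 5.

Both papers deduce Theorem A from Theorem B, which they prove in four steps.

1. They locate the degeneracy slope, using right-veering monodromy and the persistence of essential laminations.
2. They exclude interior singularities of the invariant foliations, using the fixed-point theorem for L-space knots [N3, GS].
3. They show that the foliations are orientable.
4. They conclude that the dilatation is, up to sign, a root of $\Delta_K$.

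The deepest input is the fixed-point theorem. Its proof in [N3] passes through the isomorphisms between Heegaard Floer, monopole Floer and periodic Floer homology.

### What is new

Our proof of Theorem A (§§2–3) does not go through Theorem B. We dispose of Baker's remaining case without the fixed-point theorem, essential laminations, orientability, the dilatation or the Alexander polynomial. In their place we use a change of basis on a torus (Lemma 1) and two general facts about tight contact structures on lens spaces. These give a new obstruction, Proposition 2, whose proof is one paragraph.

In §4 we prove Theorem B. Here the gain is smaller. Lemma 1 reduces step 1 to a single application of a bound of Gabai, with no appeal to tightness or right-veering. Steps 2–4 follow [Gu, SS] and still use the fixed-point theorem.

Section 5 is optional. It replaces Baker's hundred-page thin position argument, which Guo also uses, by a short computation with Greene's changemaker condition.

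Hedden and Plamenevskaya [HP] found the tight contact structure that we use, and suggested that it might help in the study of lens space surgeries. Lifting open books to study universal tightness is a known technique; see for example [IK].

### Conventions

We write $L(p,q)$ for $-p/q$ surgery on the unknot. This is the orientation of [Ho] and is opposite to that of [Gu]. We write
$$[a_1,\dots,a_m]=a_1-1/[a_2,\dots,a_m],$$
always with integers $a_i\ge 2$.

## 2. Lifting the dual knot

Consider a hyperbolic fibered knot of genus $g$ in an oriented 3-sphere. Let $X$ be its exterior, $F$ its fiber and $\lambda=\partial F$ its longitude. Let $\mu$ be its meridian, oriented to cross $F$ positively.

By Thurston's theorem, $X$ is the mapping torus of a pseudo-Anosov map $\psi\colon F\to F$. The stable foliation of $\psi$ has $n\ge1$ prongs at $\partial F$, and its interior singularities have $n_1,\dots,n_s\ge3$ prongs. The Euler–Poincaré formula [FLP, Proposition 5.1] reads
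$$n+\sum_{i=1}^s(n_i-2)=4g-2. \tag{1}$$
In particular $n\le 4g-2$.

Under the suspension flow, the endpoints of the boundary prongs sweep out an oriented multicurve $d\subset\partial X$, the degeneracy locus. It crosses $\partial F$ positively $n$ times, so
$$[d]=n\mu+k\lambda$$
for some integer $k$. We call $(n,k)$ the *type* of the knot. The ratio $k/n$ is its fractional Dehn twist coefficient; see [N2, §2.1]. Reversing the orientation of the sphere changes the type to $(n,-k)$.

**Standing notation.** Let $K\subset S^3$ be a hyperbolic knot of genus $g$ with a lens space surgery. The slope is an integer [CGLS] other than $\pm1$ [GL]. Mirroring preserves the genus and the Alexander polynomial, so we may assume that the lens space is $Y=S^3_p(K)$ with $p\ge2$. The knot $K$ is fibered [N1, Corollary 1.3], and we use the notation above for it. Let $K^*\subset Y$ be the core of the surgery solid torus $V$.

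**Lemma 1.** *Orient the universal cover $S^3\to Y$ by pulling back the orientation of $Y$. The preimage $\widetilde K$ of $K^*$ is a hyperbolic fibered knot of type $(n,\,pk-n)$. Its fibers are the lifts of the fibers of $X$.*

*Proof.* The group $\pi_1(Y)=H_1(Y)=\mathbb Z/p$ is generated by $\mu$, which lies on $\partial V$. So the preimage of $V$ is a single solid torus, with core $\widetilde K$. The preimage of $X$ is its $p$-fold cyclic cover $\widetilde X$. This is hyperbolic, and it is the mapping torus of $\psi^p\colon F\to F$.

The covering identifies $H_1(\partial\widetilde X)$ with the sublattice of $H_1(\partial X)$ spanned by $p\mu$ and $\lambda$. A meridian disk of $V$ lifts, so the meridian of $\widetilde K$ is
$$\widetilde\mu=p\mu+\lambda.$$
It crosses each fiber of $\widetilde X$ once, positively. Hence $\widetilde K$ is a fibered knot with longitude $\lambda$.

The maps $\psi$ and $\psi^p$ have the same stable foliation. So the degeneracy locus of $\widetilde K$ is the full preimage of $d$, whose class is
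$$p(n\mu+k\lambda)=n\widetilde\mu+(pk-n)\lambda. \qquad\square$$

## 3. Proof of Theorem A

The fibration of $X$ is an open book on $S^3$ with binding $K$. It is also a *rational* open book on $Y$, and on $-Y$, with binding $K^*$: the boundary of each page runs $p$ times along $K^*$.

An open book, rational or not, *supports* a positive contact structure if that structure has a contact form $\eta$ such that:

- $d\eta$ is a positive area form on each page;
- $\eta$ is positive on the binding, oriented as the boundary of a page.

The supported structure exists and is unique up to isotopy [BEV]. A contact structure is *universally tight* if its pullback to the universal cover is tight.

We use four published facts. The first two are also used in [Gu, SS].

**(C1)** If a hyperbolic fibered knot of type $(n,k)$ supports a tight contact structure, then $k>0$ [HKM, Theorem 1.1 and Proposition 3.1].

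**(C2)** A knot with a positive lens space surgery supports the tight contact structure on $S^3$ [He, Corollary 1.4 and Proposition 2.1].

**(C3)** If a knot in a lens space has an integral surgery to $S^3$, then its rational open book supports a tight contact structure, for each orientation of the lens space [HP, Corollary 1.1 and the remark after it].

**(C4)** If $p/q=[a_1,\dots,a_m]$, then $L(p,q)$ has exactly $\prod_i(a_i-1)$ positive oriented tight contact structures up to isotopy. If $q\ne p-1$, exactly two of them are universally tight [Ho, Theorem 2.1 and Proposition 5.1]; see also [Gi].

**Proposition 2.** *If every tight contact structure on $-Y$ is universally tight, then $p<4g-2$.*

*Proof.* By (C1) and (C2), $k\ge1$. By (C3), $K^*$ supports a tight contact structure on $-Y$, and by hypothesis its pullback to the universal cover is tight. The two conditions on $\eta$ are preserved by pullback, so the lifted open book supports this tight structure. We have reversed the orientation, so by Lemma 1 the binding of that open book has type $(n,\,n-pk)$. Now (C1) gives $n-pk>0$. Together with (1), this yields
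$$p\le pk<n\le 4g-2. \qquad\square$$

*Proof of Theorem A.* Suppose $p<18$. By Baker [Ba, Theorem 1.6 and the discussion in §1.3], we have $p=14$ and $g=4$, and $Y$ is $L(14,11)$ up to orientation. Thus $-Y$ is $L(14,11)$ or $L(14,3)$.

If $-S^3_p(K)\cong L(p,q)$ as oriented manifolds, then comparing linking forms shows that $q$ is a square modulo $p$. Since $3$ is not a square modulo $14$, we have $-Y\cong L(14,11)$. Now
$$14/11=[2,2,2,3,2].$$
By (C4), $-Y$ has exactly two tight contact structures, and both are universally tight. Proposition 2 gives $14<4\cdot4-2=14$, a contradiction. $\square$

**Remark.** The torus knot $T(3,5)$ provides a check on the signs. It has genus 4, and its 14-surgery is $-L(14,11)$. Its monodromy is periodic, and the Seifert fiber $15\mu+\lambda$ plays the role of $d$. The lift therefore has twist coefficient $14/15-1<0$, as the proof of Proposition 2 predicts. There is no contradiction because $15>4g-2$, which is exactly what (1) forbids for a hyperbolic knot.

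## 4. Proof of Theorem B

This section is independent of §3. It uses two results that are also used in [Gu].

**(G)** The type $(n,k)$ of a hyperbolic fibered knot in $S^3$ satisfies $|k|\le1$, and $n\ge2$ if $k\ne0$. In particular $|k|<n$. This is Gabai's theorem [Ga, Theorem 8.8], in the form recorded in [N2, Theorem 2.4].

**(N)** The pseudo-Anosov monodromy of a hyperbolic knot with a lens space surgery has no interior fixed point [N3, Theorem 1.1 and the paragraph after it].

**Lemma 3.** *We have $p\le n+1\le 4g-1$.*

*Proof.* Applied to $\widetilde K$, (G) gives $|pk-n|<n$ and $|pk-n|\le1$. The first inequality forces $k\ge1$. The second then gives $p\le pk\le n+1$. Finally $n+1\le 4g-1$ by (1). $\square$

*Proof of Theorem B.* Let $p=4g-2$. Lemma 3 gives $n\ge4g-3$, so by (1) there is at most one interior singularity. A lone singularity would be fixed by $\psi$, so by (N) there is none.

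The tangent lines to the stable foliation therefore form a $\psi$-invariant line bundle on $\operatorname{int}F$. This bundle extends over the mapping torus $\operatorname{int}X$. Every loop in $F$ has linking number zero with $K$, so it is null-homologous in $X$. Hence the bundle is orientable over $\operatorname{int}F$.

The transverse measure of the foliation is thus given by a nowhere zero closed 1-form $\omega$ on $\operatorname{int}F$. It satisfies $\psi^*\omega=\rho\,\omega$, where $\rho$ is real and $|\rho|>1$ is the dilatation.

Suppose $\omega=df$. Then $f$ is nonconstant. It is also bounded, since it is Lipschitz for the flat metric defined by the two measured foliations, and this metric has finite diameter. But $f\circ\psi=\rho f+\text{const}$ gives
$$\sup f-\inf f=|\rho|\,(\sup f-\inf f),$$
which is impossible.

So $[\omega]\ne0$, and $\rho$ is an eigenvalue of $\psi^*$ on $H^1(F;\mathbb R)$. The characteristic polynomial of this map is $\pm t^g\Delta_K(t)$, so $\Delta_K(\rho)=0$. $\square$

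## 5. Theorem A without Baker's theorem

Both theorems are now proved. We add that Baker's reduction can be replaced by Lemma 3 and the following condition of Greene [Gr1, Theorem 1.6], [Gr2, §3]; see also [N2, §2.2]. We need only this condition, and not Greene's solution of the lens space realization problem.

**(Gr)** Suppose $S^3_p(K)\cong L(p,q)$ with $p/q=[a_1,\dots,a_m]$. Then there is a vector $\sigma\in\mathbb Z^{m+1}$ with
$$1=\sigma_0\le\dots\le\sigma_m,\qquad \sigma_i\le1+\sigma_0+\dots+\sigma_{i-1},$$
such that
$$p=\sum_i\sigma_i^2,\qquad 2g=\sum_i\sigma_i(\sigma_i-1).$$
Moreover, $\sigma^\perp$ has a basis whose Gram matrix is tridiagonal, with diagonal entries $a_i$ and adjacent entries $-1$.

Suppose $p\le17$. The inequality $p\le4g-1$ of Lemma 3 becomes
$$\sum_i\sigma_i(\sigma_i-2)\ge1. \tag{2}$$
An entry that is at least 4 would be preceded by entries with sum at least 3, giving $p\ge19$. Two entries equal to 3 would give $p\ge18$. The entries $1,2,3$ contribute $-1,0,3$ to (2), so $\sigma$ has exactly one 3 and at most two 1s. Since $(1,3)$ violates (Gr), three vectors remain.

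**Case $\sigma=(1,2,3)$.** Here $p=14$, $g=4$ and $a_1a_2=p+1=15$. So $Y\cong L(14,3)$ and $-Y\cong L(14,11)$. This was excluded in §3.

**Case $\sigma=(1,1,3)$.** Here $p=11$, $g=3$ and $a_1a_2=12$. The lattice $\sigma^\perp$ is even because every $\sigma_i$ is odd, so $\{a_1,a_2\}=\{2,6\}$. Thus $Y\cong L(11,2)$ and $-Y\cong L(11,9)$. Since $11/9=[2,2,2,2,3]$, (C4) and Proposition 2 give $11<10$, a contradiction.

**Case $\sigma=(1,1,2,3)$.** Here $15=p=a_1a_2a_3-a_1-a_3$, or equivalently
$$(a_1a_2-1)(a_2a_3-1)=15a_2+1.$$
Both factors are at least $2a_2-1\ge3$, which forces $a_2\le4$. But none of $31$, $46$, $61$ is a product of two integers that are both at least 3.

Hence $p\ge18$. $\square$
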